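\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{A Computer-Free Proof that the Covering Radius of the Reed--Muller Code $RM(2,7)$ is 40}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Q. Wang showed in 2018 that the second order Reed--Muller code $RM(2,7)$ has covering radius 40. The proof depends on the classification of the cosets of $RM(2,6)$ into 205 affine classes, and on machine computations with these classes. We prove the theorem by hand, without that classification. The main tools are Parseval's identity, averaging, and the Walsh spectra of functions of three and four variables.
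\end{abstract}
\par {\bf Keywords:} Reed--Muller codes, covering radius, Walsh transform, second-order nonlinearity.
\par {\bf MSC 2020:} 94B65, 94B75.

\section{Introduction}
Let $\rho(r,n)$ denote the covering radius of the Reed--Muller code $RM(r,n)$. For even $n$, bent functions determine $\rho(1,n)$ \cite{Rothaus}. The values $\rho(1,5)=12$ and $\rho(1,7)=56$ are due to Berlekamp and Welch \cite{BW} and to Mykkeltveit \cite{Myk}, and Hou later simplified the proof of the second \cite{HouSimple}. Three recent preprints obtain $\rho(1,9)=242$ \cite{HSS,Li,WLW}.

In the second order, Schatz \cite{Schatz} found that $\rho(2,6)=18$. Hou \cite{HouGL} showed that the largest distance from a cubic function to $RM(2,7)$ is 40, and conjectured that no other function lies farther away. Wang and St\u anic\u a \cite{WS} proved $\rho(2,7)\le 42$, and Wang \cite{Wang} settled the conjecture. For later work on $RM(3,7)$ and $RM(2,10)$, see \cite{GKLW,KGP}.

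The proof in \cite{Wang}, which is the only one we know of, cuts a 7-variable function into two halves. It uses the 205 affine classes of cosets of $RM(2,6)$ \cite{Langevin,Maiorana} and the computations of \cite{WS} to reduce each half to twelve classes. For each of these it computes the nonlinearity after adding each of the $2^{15}$ quadratic forms. Further computed statistics then rule out the possible pairs.

In this paper we prove $\rho(2,7)=40$ with no classification of cosets and no machine computation. From \cite{Schatz,WS,Wang} we keep the idea of approximating a function on one half and correcting it by an affine function on the other. However, we work with a counterexample of odd weight, and we study its restrictions to flats of dimension three and four, where only a few Walsh spectra occur. Both the upper and the lower bound are derived from textbook facts, which are listed in Section 2.

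\section{Preliminaries}

Let $B_n$ be the set of functions $\F_2^n\to\F_2$, and let $RM(r,n)$ consist of those of degree at most $r$. By \emph{quadratic} we mean of degree at most 2. The distance from $h$ to $RM(2,n)$ is written $nl_2(h)$, so $\rho(2,n)$ is the maximum of $nl_2$ on $B_n$. A function is \emph{even} or \emph{odd} according to the parity of its weight. We write $\delta_p$ for the indicator of a point $p$, and $D_ah(x)=h(x+a)+h(x)$. Planes and hyperplanes are affine flats of dimension 2 and codimension 1.

For $h\in B_n$, put
\[
W_h(u)=\sum_x(-1)^{h(x)+u\cdot x},\qquad L(h)=\max_u|W_h(u)|.
\]
The mean of $W_h$ is $(-1)^{h(0)}$, and the mean of $W_h^2$ is $2^n$ (Parseval). Hence $L(h)\ge 2^{n/2}$, and $h$ is \emph{bent} if equality holds. For $n\ge2$, the values of $W_h$ are $0$ modulo 4 if $h$ is even, and $2$ modulo 4 if $h$ is odd.

We use the following standard facts \cite{CarletBook,MS,Rothaus}.
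\begin{itemize}
\item The dual of $RM(r,n)$ is $RM(n-r-1,n)$. All weights in $RM(3,7)$ are multiples of 4.
\item Let $g$ be quadratic, and let $E$ be the radical of the form $(b,c)\mapsto D_bD_cg$. If $g$ is constant on $E$, then $W_g(0)^2=2^n|E|$. Otherwise $g$ is balanced.
\item If $h$ is bent and $n\ge4$, then $\deg h\le n/2$, and $D_ah$ is balanced for $a\ne0$.
\end{itemize}

\medskip\noindent{\bf Three variables.} There are three kinds of functions in $B_3$.
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
kind & values of $|W_h|$ & mean of $|W_h|$\\
\hline
affine & 8 once, 0 elsewhere & 1\\
degree 2 & 4 on a plane, 0 elsewhere & 2\\
odd & 6 once, 2 elsewhere & $5/2$\\
\hline
\end{tabular}
\end{center}
In the second row, the direction of the plane determines the quadratic part of $h$.

\medskip\noindent{\bf Four variables.} A quadratic $Q\in B_4$ with quadratic part $\sum_{i<j} a_{ij}x_ix_j$ is bent if and only if its Pfaffian $\Pf(Q)=a_{12}a_{34}+a_{13}a_{24}+a_{14}a_{23}$ is 1. Otherwise $Q$ is affine, or it is $l_1l_2$ plus an affine function, with $l_1,l_2$ independent linear forms. In the latter case $|W_Q|$ is 8 on a coset of $\langle l_1,l_2\rangle$ and 0 elsewhere. Since $\Pf$ is a quadratic form, $\Pf(Q_1+\dots+Q_4)=\sum_{i<j}\Pf(Q_i+Q_j)$. Thus
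\begin{equation}\label{eq:pf}
\text{if the six sums $Q_i+Q_j$ are bent, then $Q_1+Q_2+Q_3+Q_4$ is not bent.}
\end{equation}
As $RM(2,4)$ is the extended Hamming code, every odd $h\in B_4$ is of the form $Q+\delta_p$ with $Q$ quadratic. We always have $L(h)\ge6$, and
\begin{equation}\label{eq:ten}
L(Q+\delta_p)\ge10\quad\text{if $Q$ is not bent.}
\end{equation}
Indeed, in that case at most four values of $|W_h|$ exceed 2, and $4\cdot6^2+12\cdot2^2<256$.

We need four more facts. Part (1) of the first is also a consequence of \cite{BW}.

\begin{lemma}\label{odd}
Let $h\in B_n$ be odd.
\begin{enumerate}
\item[$(1)$] If $n=5$, then $L(h)\ge10$.
\item[$(2)$] If $n=6$ and $L(h)\le10$, then $h$ is at distance 1 from a bent function.
\end{enumerate}
\end{lemma}
\begin{proof}
The support has odd size, so after a translation its points sum to 0. Then $h$ has even weight on every hyperplane $u\cdot x=1$, and so $W_h(u)\equiv W_h(0)\pmod 8$. Replacing $h$ by $h+1$ if necessary, we may assume that all values of $W=W_h$ are 2 modulo 8.

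For $n=5$, the mean of $(W-2)(W+6)$ is $20\pm4>0$. Hence $W$ takes a value other than $2$ and $-6$.

For $n=6$ and $L(h)\le10$, we have $(W-10)(W+6)\le0$ everywhere, while the mean of this product is $4-4(-1)^{h(0)}\ge0$. Hence $h(0)=0$ and $W$ takes only the values $10$ and $-6$. So $W_{h+\delta_0}=W-2=\pm8$.
\end{proof}

The next lemma is a weak form of the known fact that 6-variable bent functions are of Maiorana--McFarland type, which goes back to \cite{Rothaus}. We prove it directly, using a constant second derivative as in \cite{CC,CV}.

\begin{lemma}\label{bent}
If $h\in B_6$ is bent, then there are a quadratic $q$ and a 3-dimensional subspace $V$ such that $h+q$ is affine on every coset of $V$.
\end{lemma}
\begin{proof}
For $a\ne0$, the function $D_ah$ is quadratic and balanced, so $D_bD_ah=1$ for some $b$. Taking $a,b$ as the last two basis vectors, we can write
\[
h=(x_5+\alpha)(x_6+\beta)+\gamma,\qquad \alpha,\beta,\gamma\in B_4.
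\]
Summing over $x_5,x_6$ gives $W_h(u,i,j)=\pm2W_{\gamma+i\alpha+j\beta}(u)$. Hence the four functions $\gamma+i\alpha+j\beta$ are bent, and therefore quadratic. Their Pfaffians sum to 0, which means that
\[
\Pf(\alpha)+\Pf(\beta)+\Pf(\alpha+\beta)=0.
\]
So one of these three terms vanishes. Modulo quadratic functions, either factor of $(x_5+\alpha)(x_6+\beta)$ may be replaced by the sum of the two factors. We may therefore assume $\Pf(\alpha)=0$.

Choose coordinates in which $\alpha=x_1x_2+l$ or $\alpha=l$, with $l$ affine, and $\beta$ has no term $x_3x_4$. In the first case the condition on $\beta$ follows from the displayed identity. In the second it can be arranged, because every alternating form on $\F_2^4$ vanishes on some 2-dimensional subspace. When $x_1$, $x_2$ and $x_5+l$ are fixed, the first factor is constant and the second is affine.
\end{proof}

\begin{lemma}\label{radical}
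Let $n\ge3$ be odd, and suppose that the points of the support $S$ of $h\in B_n$ sum to 0. Then $h$ has degree at most $n-3$ on some hyperplane.
\end{lemma}
\begin{proof}
The form $(a,b)\mapsto\sum_{x\in S}(a\cdot x)(b\cdot x)$ is alternating, so its radical contains some $a\neq0$. The restriction of $h$ to the hyperplane $a\cdot x=1$ is then orthogonal to all affine functions.
\end{proof}

\begin{lemma}\label{twenty}
Let $h\in B_6$ be the concatenation, in any order, of quadratic functions $C_1,C_2,C_3,C_4\in B_4$. Suppose that $C_1,C_2,C_3$ are bent, their sum is affine, and $C_4$ is not bent. Then $L(h)\ge20$.
\end{lemma}
\begin{proof}
Up to sign, the values of $W_h$ are the sums $\sum_i\pm W_{C_i}(u)$ with an even number of minus signs. If $C_4$ is affine, we get at least $16+4+4-4=20$.

Otherwise $|W_{C_4}|=8$ on a plane $T=u_0+E^\perp$, where $\dim E=2$. It suffices to find $u\in T$ with $\prod_iW_{C_i}(u)>0$, for then we get $8+4+4+4$. The four values of $W_{C_4}$ on $T$ sum to $\pm16$, so their product is negative. For $i\le3$, the Poisson formula gives
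\[
\sum_{u\in T}W_{C_i}(u)=4\sum_{x\in E}(-1)^{C_i(x)+u_0\cdot x}.
\]
So the four values $\pm4$ of $W_{C_i}$ on $T$ have negative product exactly when $C_i$ has odd weight on $E$. This happens for an even number of $i\le3$, since $C_1+C_2+C_3$ is affine. The product of all sixteen values is therefore negative, and the four products $\prod_iW_{C_i}(u)$, $u\in T$, cannot all be negative.
\end{proof}

\section{The covering radius of $RM(2,7)$ is 40}

We begin with the lower bound, which is due to Hou \cite{HouGL}. Our proof uses the derivative method of \cite{CarletRec}.

\begin{lemma}\label{lower}
The function $g(x,y,z,t)=\Tr(xyz)+tx^3$ on $\F_4^3\times\F_2$ has $nl_2(g)\ge40$.
\end{lemma}
\begin{proof}
Here $x^3$ is a quadratic Boolean function of $x\in\F_4$, so $g$ is cubic. Let $q$ be quadratic, let $h_t$ be the restriction of $g+q$ to a fixed value of $t$, and put $S_t=W_{h_t}(0)$. Then $S_t^2=\sum_aW_{D_ah_t}(0)$.

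For $a\neq0$, the quadratic function $D_ah_t$ has bilinear form $(b,c)\mapsto\Tr\det(a,b,c)$, whose radical is $\F_4a$. It is constant on $\F_4a$ exactly when $h_t$ has even weight there. If this holds for $n_t$ of the 21 subspaces $\F_4a$, then $S_t^2\le64+3\cdot16\,n_t$.

Now $h_0+h_1$ is $x^3$ plus an affine function, so it has odd weight on the 16 subspaces not contained in $x=0$. Hence $n_0+n_1\le16+2\cdot5=26$, and
\[
(S_0+S_1)^2\le2(128+48\cdot26)=2752<56^2.
\]
Since $g+q\in RM(3,7)$, the number $S_0+S_1$ is a multiple of 8. It is thus at most 48, and $g+q$ has weight at least 40.
\end{proof}

From now on, suppose that $\rho(2,7)>40$. Changing one value of a function changes $nl_2$ by at most 1, so we can fix $f\in B_7$ with $nl_2(f)=41$. This function is odd. For a flat $U$, define
\[
c(U)=\max_{q\in RM(2,7)}\ \sum_{x\in U}(-1)^{f(x)+q(x)}.
\]
Then $c(\F_2^7)=128-2\cdot41=46$. We may freely change affine coordinates and add quadratic functions to $f$.

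Call a flat $U$ of dimension at least 3 \emph{even} or \emph{odd} according to the weight of $f$ on $U$. Then $c(U)$ is 0 or 2 modulo 4, respectively. Of two complementary hyperplanes, exactly one is odd. Of four parallel 5-flats, one or three are odd.

Let $U,U'$ be distinct parallel flats, and let $\lambda$ be an affine function that is 0 on $U$ and 1 on $U'$. Adding $\lambda l$ to a quadratic $q$, for a suitable affine $l$, gives the usual concatenation bound
\begin{equation}\label{eq:glue}
c(U\cup U')\ge\sum_{x\in U}(-1)^{f(x)+q(x)}+L\big((f+q)|_{U'}\big).
\end{equation}
In particular, $c(H)\le46-8=38$ for every hyperplane $H$.

We first improve this bound to 32 for even hyperplanes (Lemma \ref{hyper}). We then bound $c$ on even 5-flats (Lemma \ref{five}). That bound forces a rigid structure on one hyperplane (Lemma \ref{kerdock}), from which a contradiction follows.

\begin{definition}
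A \emph{splitting} is a choice of affine coordinates $(x,y)\in\F_2^3\times\F_2^4$, made after adding any quadratic function to $f$. Its \emph{fibres} are the sixteen functions $f_y(x)=f(x,y)$, with Walsh transforms $W_y$. We let $Y$ be the set of $y$ for which $f_y$ is affine. For $y\in Y$, we let $u_y$ be the point with $|W_y(u_y)|=8$. For a flat $\Pi\subseteq\F_2^4$, we write $c(\Pi)$ for $c(\F_2^3\times\Pi)$.
\end{definition}

If $u:\F_2^4\to\F_2^3$ is affine and $\varepsilon\in RM(2,4)$, then $u(y)\cdot x+\varepsilon(y)$ is quadratic. Therefore
\begin{equation}\label{eq:fib}
c(\Pi)\ge\sum_{y\in\Pi}(-1)^{\varepsilon(y)}W_y(u(y)).
\end{equation}
The dual of $RM(2,4)$ has minimum weight 8, so any seven values of $\varepsilon$ can be prescribed independently. Prescribing at most six and averaging over $\varepsilon$, we obtain
\begin{equation}\label{eq:six}
c(\Pi)\ge\sum_{y\in J}|W_y(u(y))|\qquad\text{whenever } J\subseteq\Pi,\ |J|\le6.
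\end{equation}

\begin{lemma}\label{nine}
In every splitting, $|Y|\le9$. If $|Y|=9$, then no four or six of the vectors $(y,u_y)$, $y\in Y$, sum to 0.
\end{lemma}
\begin{proof}
Let $|Y|\ge9$, so that $Y$ affinely spans $\F_2^4$. If six of the vectors sum to 0, then any five of the six points $y$ are affinely independent, and we interpolate $u_y$ at five of them. If four of the vectors sum to 0, we extend three of the four points to an affine basis in $Y$ and interpolate there. In both cases an affine map $u$ satisfies $u(y)=u_y$ at six points. Then \eqref{eq:six} gives $c(\F_2^7)\ge48$, which is false.

If $|Y|\ge10$, then ten of the vectors $(1,y,u_y)\in\F_2^8$ satisfy two independent linear relations. These two relations and their sum have even lengths greater than 2, with total at most 20. One of them has length 4 or 6, which we have just excluded.
\end{proof}

Call a hyperplane $P$ of $\F_2^4$ \emph{rich} if it contains a set $A$ of four affinely independent points of $Y$. After adding a function $u(y)\cdot x+\varepsilon(y)$, we may assume $f_y=0$ for $y\in A$. Let $P'$ be the complement of $P$, let $m=|Y\cap P'|$, and let $k$ be the number of odd fibres over $P'$. Put
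\[
s=\sum_{y\in P}|W_y(0)|,\qquad \sigma(v)=\sum_{y\in P'}|W_y(v)|\quad(v\in\F_2^3).
\]
The points of $A$ contribute 32 to $s$. By \eqref{eq:six}, $c(P)\le32$ implies $s=32$, and $c(P)\le34$ implies $s\le34$. By the table in Section 2,
\begin{equation}\label{eq:mean}
\text{the mean of $\sigma$ is }16-m+k/2.
\end{equation}
We shall apply \eqref{eq:fib} to the whole space, with $u=0$ on $P$, $u=v$ on $P'$, and $\varepsilon=0$ on $A$. Any function of even weight on $P'$ can serve as $\varepsilon|_{P'}$. To see this, extend it to a quadratic function, and add the indicator of $P$ times a suitable affine function.

\begin{lemma}\label{s32}
If $P$ is rich and $s=32$, then all odd fibres lie over $P'$, and $m\ge2+k/2$. In particular, $m\ge3$.
\end{lemma}
\begin{proof}
We have $W_y(0)=0$ on $P\setminus A$. So all fibres over $P$ are even, and $k$ is odd. Let $\mu(v)$ be the smallest term of $\sigma(v)$. We can choose the signs of all the other terms, so \eqref{eq:fib} gives $\sigma(v)-2\mu(v)\le14$.

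If $k=7$, choose $v$ so that one term is 6. Then $\sigma(v)-2\mu(v)$ is at least the sum of the six largest terms, which is at least 16. Hence $k\le5$. If $\mu(v)>0$, the three or more even fibres contribute at least 4 each, and again $\sigma(v)-2\mu(v)>14$. Thus $\mu(v)=0$ and $\sigma(v)\le14$ for all $v$. Now use \eqref{eq:mean}.
\end{proof}

\begin{lemma}\label{nobent}
\begin{enumerate}
\item[$(1)$] In no splitting does $Y$ contain a hyperplane.
\item[$(2)$] If $q$ is quadratic, then $f+q$ is not bent on any hyperplane.
\item[$(3)$] We have $c(H)\le34$ for odd hyperplanes $H$, and $c(U)\le24$ for even 5-flats $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $P\subseteq Y$. Since $c(P)<40$, inequality \eqref{eq:six} forces $s=32$. Then $|Y|\ge11$ by Lemma \ref{s32}, contrary to Lemma \ref{nine}. This proves (1), and (2) follows by Lemma \ref{bent}.

By (2), $L(f+q)\ge12$ on every even hyperplane, so \eqref{eq:glue} gives $c(H)\le34$ for its odd complement $H$. An even 5-flat $U$ has an odd parallel $U'$, and $U\cup U'$ is an odd hyperplane. Hence $c(U)+10\le34$ by \eqref{eq:glue} and Lemma \ref{odd}.
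\end{proof}

\begin{lemma}\label{eight}
If some fibre has degree 2, then $|Y|\le8$.
\end{lemma}
\begin{proof}
Suppose that $f_z$ has degree 2 and $|Y|=9$. Let $Z$ be the set of the six remaining points. By Lemma \ref{nobent}(1), no hyperplane contains $Z\cup\{z\}$. So the six vectors $y+z$, $y\in Z$, span $\F_2^4$, and they satisfy just three nonzero linear relations. Hence at most three planes through $z$ contain three points of $Z$. By inclusion and exclusion, at most $6\cdot7-15+3=30$ of the 35 planes through $z$ meet $Z$.

There are thus at least five planes $\{z,y_1,y_2,y_3\}$ with $y_1,y_2,y_3\in Y$. For each of them, $W_z(u_{y_1}+u_{y_2}+u_{y_3})=0$, since otherwise \eqref{eq:six} gives an even 5-flat with $c\ge28$. But $W_z$ has only four zeros, so two of these planes give the same sum $u_{y_1}+u_{y_2}+u_{y_3}$. The symmetric difference of the two triples contradicts Lemma \ref{nine}.
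\end{proof}

\begin{lemma}\label{s34}
If $P$ is rich and $s\le34$, then $m\ge3$ or $(m,k)=(2,4)$.
\end{lemma}
\begin{proof}
By Lemma \ref{s32}, we may assume $s=34$. Then $W_r(0)=\pm2$ for one $r\in P\setminus A$, and $W_y(0)=0$ at the other three points. So $k$ is even and $\sigma(v)$ is a multiple of 4.

The point $r$ forms a plane with three points of $A$. Divide $P'$ into two planes $\Pi_1,\Pi_2$ parallel to that plane. If $\varepsilon$ vanishes on $A$, then
\[
\varepsilon(r)=\sum_{y\in\Pi_1}\varepsilon(y)=\sum_{y\in\Pi_2}\varepsilon(y),
\]
and this is the only restriction on the values of $\varepsilon$ on $P'\cup\{r\}$. Let $\mu_i(v)$ be the least of the $|W_y(v)|$ with $y\in\Pi_i$. Say that $\Pi_i$ is \emph{full} at $v$ if $\mu_i(v)>0$.

The best contribution of $\Pi_i$ to \eqref{eq:fib} is $\sum_{y\in\Pi_i}|W_y(v)|$ for one value of $\varepsilon(r)$, and is smaller by $2\mu_i(v)$ for the other. Averaging over the two values gives $32+\sigma-\mu_1-\mu_2\le46$. Since $\mu_1+\mu_2\le\sigma/4$, it follows that $\sigma\le16$. If neither plane is full at $v$, we can make all terms nonnegative, and then $34+\sigma(v)\le46$. Hence
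\[
\text{$\sigma(v)\le16$, with equality only if $\Pi_1$ or $\Pi_2$ is full at $v$.}
\]
Let $N$ be the number of $v$ with $\sigma(v)=16$. The mean of $\sigma$ is at most $12+N/2$, so \eqref{eq:mean} gives
\[
8-2m+k\le N\le8.
\]
Suppose that the conclusion fails. Then $m\le2$ and $k\le2$, so each plane carries an even fibre. Each plane is therefore full at no more than four points, and at no more than one if it meets $Y$.

\emph{Case} 1: $m=0$. Then $k=0$ and $N=8$, so the two planes are full on complementary sets of four points. The supports of all eight $W_y$, $y\in P'$, are then parallel planes, and these fibres have a common quadratic part. Adding it to $f$ gives a splitting with $P'\subseteq Y$, contrary to Lemma \ref{nobent}(1).

\emph{Case} 2: $m\ge1$. Then $N\le5$, which forces $m=2$, $k=0$ and $N\ge4$. Both points of $Y\cap P'$ lie in one plane, say $\Pi_2$, as otherwise $N\le2$. All terms of $\sigma$ are now multiples of 4. As $\sigma\le16$, the plane $\Pi_2$ is never full, and its terms vanish wherever $\Pi_1$ is full. So $\Pi_1$ is full at exactly four points, and the two fibres of degree 2 over $\Pi_2$ contribute 4 each at the other four. Those four include $u_y$ for $y\in Y\cap\Pi_2$. Thus $\sigma(u_y)\ge8+4+4$, although neither plane is full at $u_y$. This is a contradiction.
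\end{proof}

Together with Lemma \ref{nobent}(3), the next lemma says that $f$ has second-order nonlinearity at least 15 on every hyperplane. This was obtained by computation in \cite{WS}.

\begin{lemma}\label{hyper}
We have $c(H)\le32$ for every even hyperplane $H$.
\end{lemma}
\begin{proof}
Suppose $c(H)\ge36$. By \eqref{eq:glue}, some $f+q$ has $L\le10$ on the odd complement $H'$. By Lemmas \ref{odd} and \ref{bent}, there is a splitting with $H'=\F_2^3\times P$ in which seven fibres over $P$ are affine. Then $P$ is rich, and $c(P)\le34$ by Lemma \ref{nobent}(3). Apply Lemma \ref{s34}. If $m\ge3$, then $|Y|\ge10$, contrary to Lemma \ref{nine}. If $(m,k)=(2,4)$, then $|Y|=9$ and two fibres have degree 2, contrary to Lemma \ref{eight}.
\end{proof}

\begin{lemma}\label{rich}
If $\F_2^3\times P$ is an even hyperplane, then $P$ is not rich.
\end{lemma}
\begin{proof}
Suppose that $P$ is rich. By Lemma \ref{hyper} we have $s=32$. So $k$ is the total number of odd fibres, and Lemma \ref{s32} gives $|Y|\ge4+m\ge6+k/2$. Since $|Y|\le9$ and $k$ is odd, we get $k\le5$, and so some fibre has degree 2. Lemma \ref{eight} now gives $|Y|\in\{7,8\}$, and hence $k\le3$. By Parseval's identity,
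\[
\sum_{a\ne0}\Big(\sum_{y\in Y}(-1)^{a\cdot y}\Big)^2=|Y|\,(16-|Y|)>15\cdot2^2.
\]
So some hyperplane $P_1$ contains at least three more points of $Y$ than its complement does. Then $P_1$ contains at least five points of $Y$, which makes it rich, and it misses at most two. Also $c(P_1)\le34$ by Lemmas \ref{nobent}(3) and \ref{hyper}. Lemma \ref{s34}, applied to $P_1$, requires four odd fibres, but there are at most three.
\end{proof}

\begin{lemma}\label{five}
If an even 5-flat $U$ is parallel to another even 5-flat, then $c(U)\le20$.
\end{lemma}
\begin{proof}
The other flats parallel to $U$ are an odd flat $U_1$ and two even flats $U_2,U_3$. Suppose $c(U)>20$, so that $c(U)=24$ by Lemma \ref{nobent}(3). After adding a quadratic function, $f$ has weight 4 on $U$. Any four points lie in a 3-flat. So there is a splitting with $U=\F_2^3\times\Pi$ in which three fibres over $\Pi$ are zero and the fourth is balanced.

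Let $j\in\{2,3\}$ and write $U_j=\F_2^3\times\Pi_j$. Lemma \ref{rich}, applied to $\Pi\cup\Pi_j$, shows that $\Pi_j$ does not meet $Y$. Use \eqref{eq:fib} with $u=0$ on $\Pi$ and $u=v$ on $\Pi_j$. The balanced fibre contributes 0, and we can prescribe the other seven signs. By Lemma \ref{hyper},
\[
24+\sum_{y\in\Pi_j}|W_y(v)|\le32\qquad\text{for all }v.
\]
Each of the four terms has mean at least 2, with equality only for a fibre of degree 2. Hence all four fibres have degree 2, and for each $v$ exactly two of the $W_y(v)$ are nonzero. Consequently all Walsh values of $f|_{U_j}$ are multiples of 8.

By Lemma \ref{odd} and the proof of \eqref{eq:glue}, there is a function $q=\lambda l$ for which the sum of $(-1)^{f+q}$ over $U\cup U_1$ is at least $24+10$. Since $\lambda$ is constant on each of $U_2$ and $U_3$, the function $q$ is affine on each. So all Walsh values of $f+q$ on $U_2\cup U_3$ are multiples of 8. By Lemma \ref{nobent}(2), one of them has absolute value at least 16. Now \eqref{eq:glue} gives $46\ge34+16$, which is false.
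\end{proof}

In the rest of the proof, fibres are restrictions to parallel 4-flats, and they are regarded as elements of $B_4$.

\begin{lemma}\label{kerdock}
Some hyperplane $H$ is a union of four parallel 4-flats whose fibres $Q_1,Q_2,Q_3,Q_4$ are quadratic and have pairwise bent sums.
\end{lemma}
\begin{proof}
Translate $f$ so that its support sums to 0. By Lemma \ref{radical}, there is a hyperplane $H$ on which $h=f|_H$ has degree at most 4. All 5-flats in $H$ are then even, so they have $c\le20$ by Lemma \ref{five}.

We claim that $h$ has degree at most 3 on some 5-flat. We may assume $\deg h=4$. Choose coordinates $(x,y)\in\F_2^4\times\F_2^2$ on $H$ in which $x_1x_2x_3x_4$ occurs in $h$. The coefficient $p_i(y)$ of $\prod_{j\ne i}x_j$ is affine in $y$. After the substitution $x_i\mapsto x_i+p_i(y)$, we therefore have
\[
h(x,y)=x_1x_2x_3x_4+G_y(x),
\]
with each $G_y$ quadratic. If $G_y+G_{y'}$ were not bent for some $y\neq y'$, then \eqref{eq:ten} and \eqref{eq:glue}, with $q=G_y(x)$, would give a 5-flat in $H$ with $c\ge14+10$. So $\sum_yG_y$ is not bent, by \eqref{eq:pf}. After a linear change of $x$, its quadratic part is $e\,x_1x_2$ with $e\in\F_2$. The quartic part of $h$ is then $x_1x_2x_3x_4+e\,x_1x_2y_1y_2$, which vanishes on $x_1=0$. This proves the claim.

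A function in $RM(3,5)$ is orthogonal to $RM(1,5)$, so its support sums to 0. By Lemma \ref{radical} again, $h$ is quadratic on some 4-flat. Let $Q_1$ be its fibre, and let $Q_2,Q_3,Q_4$ be the parallel fibres in $H$. By \eqref{eq:glue}, $16+L(Q_1+Q_i)\le20$ for $i\ne1$. Thus $Q_1+Q_i$ is bent, and so $Q_i$ is quadratic. The same argument now applies to every pair.
\end{proof}

\begin{theorem}\label{main}
The Reed--Muller code $RM(2,7)$ has covering radius 40.
\end{theorem}
\begin{proof}
By Lemma \ref{lower}, it remains to show that $f$ cannot exist. Take $H$ and $Q_1,\dots,Q_4$ from Lemma \ref{kerdock}, with corresponding coordinates $(x,y)\in\F_2^4\times\F_2^3$. Let $g_1,\dots,g_4$ be the fibres in the complement $H'$. One or three of them are odd. Put $Q=Q_1+Q_2+Q_3$. We shall find $v_1,\dots,v_4\in\F_2^4$ with
\begin{equation}\label{eq:thirty}
v_1+v_2+v_3+v_4=0,\qquad\sum_{j=1}^4|W_{g_j+Q}(v_j)|\ge30.
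\end{equation}

\emph{Case} 1: $g_1,g_2,g_3$ are odd. For $j\le3$, write $g_j=R_j+\delta_{p_j}$ with $R_j$ quadratic. Suppose that some $R_j+Q_i$ is not bent. By \eqref{eq:ten} and \eqref{eq:glue}, the odd 5-flat carrying $Q_i$ and $g_j$ has $c\ge16+10$. It has an odd parallel, so Lemma \ref{odd} and \eqref{eq:glue} give an even hyperplane with $c\ge36$. This contradicts Lemma \ref{hyper}.

Hence all $R_j+Q_i$ are bent, and $R_j+Q$ is not bent by \eqref{eq:pf}. By \eqref{eq:ten}, we can choose $v_1,v_2,v_3$ so that each contributes at least 10. This gives \eqref{eq:thirty}.

\emph{Case} 2: only $g_4$ is odd. Any two of the seven even fibres form a 5-flat to which Lemma \ref{five} applies. As at the end of the proof of Lemma \ref{kerdock}, these seven fibres are quadratic and have pairwise bent sums. By \eqref{eq:pf}, $g_j+Q$ is not bent for $j\le3$. Choose $v_3$ and $v_4$ so that they contribute at least 8 and 6.

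The functions $g_1+Q$ and $g_2+Q$ are not bent, but their sum is. So their quadratic parts are those of $l_1l_2$ and $l_3l_4$, with $l_1,\dots,l_4$ independent. Their Walsh supports are therefore cosets of complementary subspaces. We can choose $v_1,v_2$ in these supports with $v_1+v_2=v_3+v_4$. The total is at least $8+8+8+6$, which gives \eqref{eq:thirty}.

In either case, the $v_j$ are the values of an affine map $u(y)$ on the plane of $\F_2^3$ corresponding to $H'$. Any four signs on that plane are given by a quadratic function $\varepsilon(y)$. Thus there is a quadratic $q=Q(x)+u(y)\cdot x+\varepsilon(y)$ for which the sum of $(-1)^{f+q}$ over $H'$ is at least 30.

Up to affine functions, the fibres of $f+q$ in $H$ are
\[
Q_2+Q_3,\qquad Q_1+Q_3,\qquad Q_1+Q_2,\qquad Q_1+Q_2+Q_3+Q_4.
\]
The first three are bent and sum to 0, and the last is not bent by \eqref{eq:pf}. So Lemma \ref{twenty} gives $L((f+q)|_H)\ge20$. By \eqref{eq:glue}, $46\ge30+20$, which is the required contradiction.
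\end{proof}

Concatenation gives $\rho(2,n+1)\le\rho(2,n)+\rho(1,n)$. With $\rho(1,7)=56$ \cite{Myk}, $\rho(1,8)=120$ \cite{Rothaus} and $\rho(1,9)\le244$ \cite{HouNorm}, we recover the bounds stated in \cite{Wang}.

\begin{corollary}
We have $\rho(2,8)\le96$, $\rho(2,9)\le216$ and $\rho(2,10)\le460$.
\end{corollary}

The value $\rho(1,9)=242$ of \cite{HSS,Li,WLW} lowers the last bound to 458.

\section{Conclusion}
We have given a proof of Wang's theorem $\rho(2,7)=40$ that can be checked by hand. The tables of 6-variable functions are replaced by averages over the fibres of a counterexample of odd weight, and by the identity \eqref{eq:pf} for quadratic functions of four variables.

\end{document}
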